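\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\av}{av}

\title[Time-Dependent Distributional Potentials]
{Form Boundedness on Lions' Space and Well-Posedness of the Heat Equation with Time-Dependent Distributional Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
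\setlength{\parskip}{0.5\baselineskip}
\setlength{\parindent}{0pt}

\begin{abstract}
We characterize the distributions $V$ on $\R\times\R^n$ that multiply Lions' space $H^1(\R,H^{-1})\cap L_2(\R,H^1)$ into its dual. With $w=(\partial_t-\Delta+1)^{-1}V$, the criterion is that $w$ has bounded parabolic mean oscillation and that $|\nabla w|^2$ is dominated by the thermal capacity. This extends the theorem of Maz'ya and Verbitsky to time-dependent potentials. We then show that the equation $\partial_t u=\Delta u+\kappa Vu$ is well-posed in $L_p$ for all small $\kappa$, if and only if the same conditions hold with the oscillation measured uniformly on time slices. The answer does not depend on $1<p<\infty$, and no sign or local integrability of $V$ is assumed.
\end{abstract}
\maketitle

\section*{Introduction}

A basic question in the perturbation theory of parabolic equations is for which potentials $V$ the problem
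\begin{equation}\label{eq:cauchy}
\partial_t u=\Delta u+\kappa Vu\quad\text{in }(s,\infty)\times\R^n,\qquad u(s)=f,
\end{equation}
is well-posed in $L_2(\R^n)$ for all sufficiently small coupling constants $\kappa\in\R$.

For potentials that do not depend on time the answer is known. By the spectral theorem, well-posedness is equivalent to the form boundedness
\begin{equation}\label{eq:elliptic}
|\langle V,uv\rangle|\le C\|u\|_{H^1}\|v\|_{H^1},\qquad u,v\in C_c^\infty(\R^n);
\end{equation}
see \cite{BG,CM} for the instantaneous blow-up caused by more singular potentials. For $V\ge0$ the inequality \eqref{eq:elliptic} was characterized in terms of capacity by {\scshape V.~Maz'ya}, cf.~\cite{Ma}. The case of an arbitrary distribution, in which cancellation matters, was settled by {\scshape V.~Maz'ya} and {\scshape I.~Verbitsky} in \cite{MV1}. Up to a lower order condition, \eqref{eq:elliptic} holds for $V$, if and only if it holds for the non-negative function $|\nabla(1-\Delta)^{-1}V|^2$. Counterparts for general second order operators, for the Dirichlet space, and for manifolds are found in \cite{MV2}, \cite{ARSW}, and \cite{CL}.

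For time-dependent potentials there is a variety of sufficient conditions. We mention the mixed Lebesgue spaces of \cite{Ar,LSU}, the non-autonomous Kato classes of \cite{GvC,Zh}, and the conditions of \cite{AE,LR}, which are based on half-order time derivatives. To our knowledge no necessary and sufficient condition has been available. Imposing \eqref{eq:elliptic} at each time, or imposing any condition on $|V|$, is too restrictive. For instance, for $V=\omega'(t)$ problem \eqref{eq:cauchy} is well-posed for every bounded function $\omega$, however rough.

The purpose of this paper is to close this gap. In Theorem~\ref{thm:form} we characterize the analog of \eqref{eq:elliptic} in which $H^1$ is replaced by Lions' space, the natural solution space of the heat equation. In Theorem~\ref{thm:wp} we characterize the well-posedness of \eqref{eq:cauchy}. In contrast to the autonomous case the two properties are not equivalent, and the two theorems identify the difference exactly.

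The proof in \cite{MV1} uses that powers of equilibrium potentials are Muckenhoupt weights. This fails for heat potentials, which may vanish on a half-space. Our proofs rest on three other tools:
\begin{itemize}
\item a parabolic version of the div-curl lemma of \cite{CLMS}, which shows that the form of $V$ is, up to a controlled error, the symmetric part of an explicit operator;
\item Kato's inequality \cite{Ka} for the heat equation with an imaginary drift, which prevents this operator from being almost skew-adjoint;
\item the Riccati equation, used for elliptic problems in \cite{HMV,JMV}, together with exponential moment estimates in the spirit of \cite{Kaz}.
\end{itemize}

In Section~\ref{sec:main} we fix the notation and state the main results. They are proved in Sections~\ref{sec:form} and~\ref{sec:wp}. Section~\ref{sec:appl} treats special classes of potentials, and the appendix contains three auxiliary results.

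We consider zero order perturbations only. Moreover, our criteria concern small coupling. They do not determine the largest admissible value of $\kappa$.

\section{Notation and Main Results}\label{sec:main}

\subsection{Function Spaces}
Let $n\ge1$ and write $z=(t,x)\in\R^{1+n}$ and $|z|:=\max\{|t|^{1/2},|x|\}$. We set $Q_r(z):=\{z':|z'-z|<r\}$ and $Q_r:=Q_r(0)$, and $\av_D f$ denotes the mean value of $f$ over $D$. The operators $\nabla$, $\dv$, and $\Delta$ act in $x$. Functions and distributions are real-valued unless stated otherwise. Constants $C,c>0$ depend only on $n$ and on fixed cut-off functions, unless further dependencies are indicated.

We fix an even function $0\le\varphi\in C_c^\infty(Q_1)$ with integral one. We put $\psi_r(t,x):=r^{-n-2}\psi(t/r^2,x/r)$ for test functions $\psi$, and $V_\eps:=\varphi_\eps*V$ for distributions $V$. We call $V$ a \emph{bounded distribution}, if its convolution with every test function is bounded. In this case $V$ is tempered, and $V_\eps$ belongs to the space $C_b^\infty$ of smooth functions with bounded derivatives of all orders.

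Let $\Lambda:=(1-\Delta)^{1/2}$ and
\[
H:=\partial_t+\Lambda^2,\qquad H^*:=-\partial_t+\Lambda^2,\qquad G:=H^{-1},\qquad G^*:=(H^*)^{-1}.
\]
These operators are automorphisms of $\cS=\cS(\R^{1+n})$ and of $\cS'$. The operator $G$ is the convolution with the kernel $\mathbf 1_{t>0}\,e^{-t}(4\pi t)^{-n/2}e^{-|x|^2/4t}$. \emph{Lions' space} is the Hilbert space
\[
\W:=H^1(\R,H^{-1}(\R^n))\cap L_2(\R,H^1(\R^n)),\qquad \|u\|_\W^2:=\|\Lambda u\|_2^2+\|\Lambda^{-1}\partial_tu\|_2^2 .
\]
By Plancherel's theorem, $\|u\|_\W=\|\Lambda^{-1}Hu\|_2=\|\Lambda^{-1}H^*u\|_2$. For a distribution $V$ we define
\[
\|V\|_\M:=\sup\big\{\,|\langle V,uv\rangle|:u,v\in C_c^\infty(\R^{1+n}),\ \|u\|_\W,\|v\|_\W\le1\,\big\},
\]
and we call $V$ \emph{form bounded}, if $\|V\|_\M<\infty$. Clearly, $\|V\|_\M\le\|V\|_\infty$. By translation invariance every form bounded distribution is bounded, and $\|V\|_\M=\sup_{\eps>0}\|V_\eps\|_\M$.

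We need two measures of oscillation. The first one is the local parabolic norm
\[
\|w\|_{\bmo}:=\sup_{z,\ r\le1}\av_{Q_r(z)}\big|w-\av_{Q_r(z)}w\big|+\sup_z\av_{Q_1(z)}|w| .
\]
The second one is uniform on time slices:
\[
\|w\|_*:=\sup\frac1{|B|^2}\int_B\int_B|w(t,x)-w(s,y)|\,dx\,dy+\sup\av_{B'}|w(t,\cdot)| .
\]
Here $B\subseteq\R^n$ runs through the balls of radius $r\le1$, the times satisfy $|t-s|\le r^2$, and $B'$ runs through the balls of radius one. A null set of times may be discarded. We have $\|w\|_{\bmo}\le C\|w\|_*$. Moreover, $\|w\|_*=\sup_{\eps>0}\|w_\eps\|_*$ for $w\in L_{1,\loc}$, since $w_\eps(t)\to w(t)$ in $L_{1,\loc}(\R^n)$ for almost every $t$.

\subsection{Thermal Capacity}
The \emph{thermal capacity} of a compact set $K\subseteq\R^{1+n}$ is
\[
\cp(K):=\sup\big\{\,\nu(K):\nu\text{ is a positive measure on }K,\ G^*\nu\le1\,\big\}.
\]
For $0\le m\in L_{1,\loc}(\R^{1+n})$ let $[m]$ be the least constant such that
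\[
\int_Km\,dz\le[m]\cp(K)\qquad\text{for all compact sets }K .
\]
We call $m$ \emph{capacitary}, if $[m]<\infty$. The relation between thermal capacity and Lions' space goes back to {\scshape M.~Pierre} \cite{Pi}. The following proposition is obtained by classical arguments of potential theory, cf.~\cite{Ha,Ma}. We include a proof in the appendix.

\begin{proposition}\label{prop:cap}
Let $0\le m\in L_{1,\loc}(\R^{1+n})$ and let $N(m)$ be the norm of the operator $f\mapsto\sqrt m\,G(\sqrt m\,f)$ on $L_2(\R^{1+n})$. Then
\[
\|m\|_\M\le N(m)\le2\|m\|_\M,\qquad\tfrac14[m]\le N(m)\le32[m].
\]
\end{proposition}

\subsection{Form Boundedness}
Our first main result reduces arbitrary distributions to non-negative functions.

\begin{theorem}\label{thm:form}
Let $V\in\cS'$ and $w:=GV$. Then $V$ is form bounded, if and only if $w$ is a function with $\|w\|_{\bmo}<\infty$, $\nabla w\in L_{2,\loc}$, and $|\nabla w|^2$ is capacitary. In this case
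\[
c\,\|V\|_\M\le\|w\|_{\bmo}+\big[|\nabla w|^2\big]^{1/2}\le C\,\|V\|_\M .
\]
\end{theorem}

\begin{remark}
(a) Complex potentials are covered by treating real and imaginary parts separately.

(b) If $V$ does not depend on $t$, then test functions that vary slowly in time show that $\|V\|_\M$ is the best constant in \eqref{eq:elliptic}, and $w=(1-\Delta)^{-1}V$. We thus recover the reduction of \cite{MV1} with a different proof.
\end{remark}

\subsection{Well-Posedness}
For $V\in C_b^\infty$ we denote by $U_V(t,s)$, $s\le t$, the solution operators of $\partial_tu=\Delta u+Vu$. If $V$ is a distribution, the product $Vu$ need not be defined. We therefore understand well-posedness of \eqref{eq:cauchy} in $L_p$ as the stability estimate
\begin{equation}\label{eq:wp}
\sup\big\{\,\|U_{\kappa V_\eps}(t,s)\|_{L_p\to L_p}:\eps>0,\ 0\le t-s\le1\,\big\}<\infty .
\end{equation}
Our second main result characterizes this estimate and shows that it entails the convergence of the regularized problems.

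\begin{theorem}\label{thm:wp}
Let $V$ be a bounded distribution and $w:=GV$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $w$ is a function with $\|w\|_*<\infty$, $\nabla w\in L_{2,\loc}$, and $|\nabla w|^2$ is capacitary.
\item For every $1<p<\infty$ estimate \eqref{eq:wp} holds for all sufficiently small $\kappa\in\R$.
\item For some $1<p<\infty$ and some $\kappa_0>0$ estimate \eqref{eq:wp} holds for $\kappa=\pm\kappa_0$.
\item There are $\kappa_0,M>0$ such that
\[
\av_B\big(U_{\pm\kappa_0V_\eps}(t,t-r^2)\,1\big)\le M
\]
for both signs, all $\eps>0$, all $t\in\R$, and all balls $B$ of radius $r\le1$.
\end{enumerate}
If these conditions hold, then there is a null set $I_0\subseteq\R$ with the following property. For $1<p<\infty$ and small $\kappa$, the operators $U_{\kappa V_\eps}(t,s)$ converge strongly on $L_p(\R^n)$ as $\eps\to0$, for all $s<t$ outside $I_0$.
\end{theorem}

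\begin{remark}
(a) Condition (i) implies form boundedness by Theorem~\ref{thm:form}, but the converse is false. If $w$ depends on $t$ only, then $V=w'+w$ is form bounded precisely for $w\in\bmo(\R)$, whereas (i) means $w\in L_\infty(\R)$.

(b) The potentials satisfying (ii) form a linear space that does not depend on $p$. The proof shows that one may take $|\kappa|\le c_p\,(\|w\|_*+[|\nabla w|^2]^{1/2})^{-1}$.
\end{remark}

\section{Proof of Theorem \ref{thm:form}: Form Boundedness on Lions' Space}\label{sec:form}

By Proposition~\ref{prop:cap} we may replace $[|\nabla w|^2]$ by $\||\nabla w|^2\|_\M$. The latter is the best constant in the inequality $\|u\nabla w\|_2^2\le C\|u\|_\W^2$.

\subsection{A Product Formula}

\begin{lemma}\label{lem:product}
Let $\|w\|_{\bmo}<\infty$ and $\sup_z\|\nabla w\|_{L_2(Q_1(z))}<\infty$. Let $u_1,u_2\in\cS$ satisfy $H^*u_j=f_j-\dv F_j$ with $f_j\in\cS$ and $F_j\in\cS^n$. Then
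\[
\Big|\langle Hw,u_1u_2\rangle-\int\nabla w\cdot(u_2F_1+u_1F_2)\,dz\Big|\le C\|w\|_{\bmo}\|(f_1,F_1)\|_2\|(f_2,F_2)\|_2 .
\]
\end{lemma}

\begin{proof}
Put $a_j:=f_j-u_j$ and $A_j:=F_j-\nabla u_j$, so that
\begin{equation}\label{eq:cons}
\partial_tu_j=\dv A_j-a_j .
\end{equation}
Since $\|u_j\|_\W\le\|(f_j,F_j)\|_2$, the function $\Phi_j:=|u_j|+|\nabla u_j|+|a_j|+|A_j|$ satisfies $\|\Phi_j\|_2\le C\|(f_j,F_j)\|_2$. The product rule gives $H^*(u_1u_2)=-\dv(u_2F_1+u_1F_2)+q$ with
\[
q:=\nabla u_2\cdot A_1+\nabla u_1\cdot A_2+u_2a_1+u_1a_2+u_1u_2 .
\]
Thus we have to estimate $\int wq\,dz$. Fix $1<\ell<2$ with $\theta:=(n+2)(2/\ell-1)<1$, and set $\mathcal M\Phi(z):=\sup_{r>0}(\av_{Q_r(z)}\Phi^\ell)^{1/\ell}$. This maximal operator is bounded on $L_2$. By Lemma~\ref{lem:duality} it suffices to prove
\begin{equation}\label{eq:max}
|\varphi_r*q(z)|\le C\,\mathcal M\Phi_1(z)\,\mathcal M\Phi_2(z),\qquad z\in\R^{1+n},\ r\le1 .
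\end{equation}

Fix $z$ and $r$, and let $\alpha_j:=\varphi_r*u_j(z)$ and $\tilde u_j:=u_j-\alpha_j$. For $\psi\in C_c^\infty(Q_1)$ and $\rho\le1$, equation \eqref{eq:cons} yields
\[
|\nabla(\psi_\rho*u_j)(z')|+\rho\,|\partial_t(\psi_\rho*u_j)(z')|\le C_\psi\av_{Q_\rho(z')}\Phi_j .
\]
Since $\partial_\rho\varphi_\rho=-\dv(x\varphi)_\rho-2\rho\,\partial_t(t\varphi)_\rho$, we obtain
\[
|\tilde u_j(z')|\le C\int_0^r\av_{Q_\rho(z')}\Phi_j\,d\rho+Cr\av_{Q_{2r}(z)}\Phi_j,\qquad z'\in Q_r(z).
\]
By Young's inequality, averaging over $Q_\rho$ maps $L_\ell$ to $L_{\ell'}$ with norm at most $C\rho^{-\theta}$. As $\theta<1$, we may integrate in $\rho$ and find
\begin{equation}\label{eq:poincare}
\big(\av_{Q_r(z)}|\tilde u_j|^{\ell'}\big)^{1/\ell'}\le Cr\,\mathcal M\Phi_j(z).
\end{equation}
Also, $|\alpha_j|\le C\mathcal M\Phi_j(z)$. Using \eqref{eq:cons} once more, we write
\[
q=\dv(\tilde u_2A_1+\tilde u_1A_2)-\partial_t(\tilde u_1\tilde u_2)+\alpha_2a_1+\alpha_1a_2+(\tilde u_1+\alpha_1)(\tilde u_2+\alpha_2).
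\]
We convolve with $\varphi_r$ and move the derivatives onto $\varphi_r$, which produces the factors $r^{-1}$ and $r^{-2}$. Now H\"older's inequality and \eqref{eq:poincare} give \eqref{eq:max}.
\end{proof}

\subsection{Sufficiency}
For $u\in\cS$ let $u^\sharp:=\Lambda^{-2}H^*u$. Then $H^*u=u^\sharp-\dv\nabla u^\sharp$ and $\|(u^\sharp,\nabla u^\sharp)\|_2=\|u\|_\W$. If $w$ satisfies the conditions of the theorem, Lemma~\ref{lem:product} therefore gives
\begin{equation}\label{eq:sym}
\Big|\langle Hw,uv\rangle-\int\nabla w\cdot(v\nabla u^\sharp+u\nabla v^\sharp)\,dz\Big|\le C\|w\|_{\bmo}\|u\|_\W\|v\|_\W .
\end{equation}
By the Cauchy-Schwarz inequality we conclude that
\begin{equation}\label{eq:suff}
\|Hw\|_\M\le2\,\big\||\nabla w|^2\big\|_\M^{1/2}+C\|w\|_{\bmo}.
\end{equation}

\subsection{Necessity of the Oscillation Bound}\label{sub:bmo}
Assume $K:=\|V\|_\M<\infty$. Let $\Psi\in C_c^\infty(Q_R)$, and let $\chi\in C_c^\infty(Q_{2R})$ be a standard cut-off function with $\chi=1$ on $Q_R$. Put
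\[
u(t,x):=\Psi(t,x)-\Psi(t,x+5Re_1),\qquad v(t,x):=\chi(t,x)-\chi(t,x-5Re_1).
\]
Then $uv=\Psi$. Since $\|f-f(\cdot+y)\|_{H^{-1}}\le|y|\,\|f\|_2$, we have $\|v\|_\W\le C(1+R)R^{n/2}$ and
\begin{equation}\label{eq:test}
|\langle V,\Psi\rangle|\le CK(1+R)R^{n/2}\big(\|\Psi\|_2+\|\nabla\Psi\|_2+R\|\partial_t\Psi\|_2\big).
\end{equation}
For later use we note that testing with translates of $v^2$ also gives
\begin{equation}\label{eq:growth}
\int_{Q_r(z)}m\,dz\le Cr^n\|m\|_\M,\qquad m\ge0,\ r\le1 .
\end{equation}

Now let $r\le1$ and $\phi\in C_c^\infty(Q_r)$ with $\|\phi\|_2\le|Q_r|^{-1/2}$. Assume that $\int\phi\,dz=0$ or that $r=1$. Let $\Psi:=G^*\phi$. Young's inequality and Plancherel's theorem give
\[
r^{-2}\|\Psi\|_{L_2(Q_{8r})}+r^{-1}\|\nabla\Psi\|_{L_2(Q_{8r})}+\|\partial_t\Psi\|_2\le C\|\phi\|_2 .
\]
The derivative $\partial_t^i\nabla^j$ of the kernel of $G^*$ is bounded by $C_{ij}|z|^{-n-2i-j}(1+|z|)^{-3}$. Hence, in both cases,
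\[
|\partial_t^i\nabla^j\Psi(z)|\le Cr\,|z|^{-n-1-2i-j}(1+|z|)^{-2},\qquad|z|\ge4r,\ i+j\le1 .
\]
Take a dyadic partition of unity $(\chi_k)_{k\ge0}$, with $\chi_0$ supported in $Q_{8r}$ and $\chi_k$ supported in $Q_{2^{k+3}r}\setminus Q_{2^{k+1}r}$ for $k\ge1$. Then \eqref{eq:test} with $R=2^{k+3}r$ yields $|\langle V,\chi_k\Psi\rangle|\le CK2^{-k}$. Thus $|\langle w,\phi\rangle|=|\langle V,\Psi\rangle|\le CK$. By $L_2$-duality and translation invariance, $w\in L_{2,\loc}$ and
\begin{equation}\label{eq:bmo}
\|w\|_{\bmo}\le C\|V\|_\M .
\end{equation}

\subsection{The Heat Equation with an Imaginary Drift}
In the next lemma functions are complex-valued. It is essential that the admissible size $3/2$ exceeds the value $1$, up to which a Neumann series would converge.

\begin{lemma}\label{lem:drift}
Let $a$ be a real vector field of class $C_b^\infty$ with $\||a|^2\|_\M\le3/2$. Then
\[
\|\psi\|_\W\le14\,\big\|\Lambda^{-1}\big(H^*\psi-i\dv(a\psi)\big)\big\|_2,\qquad\psi\in\W .
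\]
\end{lemma}

\begin{proof}
By density we may assume $\psi\in C_c^\infty(J\times\R^n)$ for a bounded interval $J=(t_0,t_1)$. All norms in this proof are taken over $J\times\R^n$. Let $\phi$ be the smooth, spatially rapidly decreasing solution of
\[
H\phi+ia\cdot\nabla\phi=|a|^2\bar\psi,\qquad\phi(t_0)=0 .
\]
For $\eta>0$ put $\rho:=(|\phi|^2+\eta^2)^{1/2}$ and $j:=\operatorname{Im}(\bar\phi\nabla\phi)/\rho$. Then $|\nabla\rho|^2+|j|^2\le|\nabla\phi|^2$, and therefore
\begin{align*}
(\partial_t-\Delta)\rho&=\frac{\operatorname{Re}\big(\bar\phi\,(\partial_t-\Delta)\phi\big)}\rho-\frac{|\nabla\phi|^2-|\nabla\rho|^2}\rho\\
&\le-\frac{|\phi|^2}\rho+a\cdot j-\frac{|j|^2}\rho+|a|^2|\psi|
\le-\frac{|\phi|^2}\rho+\tfrac14|a|^2\rho+|a|^2|\psi| .
\end{align*}
We apply Duhamel's formula for $H$ and let $\eta\to0$. This gives
\[
|\phi|\le G\big(\mathbf 1_J|a|^2(\tfrac14|\phi|+|\psi|)\big)\qquad\text{on }J\times\R^n .
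\]
Proposition~\ref{prop:cap} shows $N(|a|^2)\le3$. Hence $\|a\phi\|_2\le\frac34\|a\phi\|_2+3\|a\psi\|_2$, that is, $\|a\phi\|_2\le12\|a\psi\|_2$. The energy inequality
\[
\|\Lambda\phi\|_2^2\le\|a\phi\|_2\|\nabla\phi\|_2+\|a\phi\|_2\|a\psi\|_2
\]
then yields $\|\Lambda\phi\|_2\le13\|a\psi\|_2$. With $f:=H^*\psi-i\dv(a\psi)$, integration by parts gives
\[
\|a\psi\|_2^2=\int f\phi\,dz\le13\,\|\Lambda^{-1}f\|_2\|a\psi\|_2 .
\]
The assertion follows, since $\|\psi\|_\W\le\|\Lambda^{-1}f\|_2+\|a\psi\|_2$.
\end{proof}

\subsection{Necessity of the Capacity Condition}
Let $K:=\|V\|_\M<\infty$. It remains to prove
\begin{equation}\label{eq:nec}
\lambda:=\big\||\nabla w|^2\big\|_\M^{1/2}\le CK .
\end{equation}
It suffices to do so for $V_\eps$ in place of $V$. Indeed, $\nabla w_\eps$ is then bounded in $L_{2,\loc}$, and the estimate passes to the weak limit. So we assume $V,w\in C_b^\infty$. In particular, $\lambda<\infty$.

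Define a bounded operator $T$ on $\W$ by $Tv:=-G^*\dv(v\nabla w)$, and let $T'$ be its Hilbert space adjoint. Then
\[
(Tv,u)_\W=\int v\nabla w\cdot\nabla u^\sharp\,dz .
\]

{\bfseries Step 1.} By \eqref{eq:sym} and \eqref{eq:bmo}, the operator $T$ is almost skew-adjoint: there is $C_1=C_1(n)$ with $\|T+T'\|\le2C_1K$.

{\bfseries Step 2.} We show that $\lambda\le\|T\|+C_1K$, after enlarging $C_1$. For $v\in\cS$ let $g:=-\Lambda^{-2}\dv(v\nabla w)$, and write
\[
(0,v\nabla w)=(g,\nabla g)+(f,F),\qquad f:=-g,\quad F:=v\nabla w-\nabla g .
\]
Here $f-\dv F=0$, so the two summands are orthogonal in $L_2$. The first one has norm $\|Tv\|_\W$. For the second one we apply Lemma~\ref{lem:product} to $u_1=0$, represented by $(f,F)$, and to $u_2=v$, represented by $(v^\sharp,\nabla v^\sharp)$. Together with \eqref{eq:bmo} this gives
\[
\|(f,F)\|_2^2=\int v\nabla w\cdot F\,dz\le CK\|(f,F)\|_2\|v\|_\W .
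\]
Thus $\|v\nabla w\|_2\le\|Tv\|_\W+CK\|v\|_\W$, as claimed.

{\bfseries Step 3.} Let $S:=\frac12(T-T')$ and $\sigma:=\|S\|$. By the first two steps, $\|T-S\|\le C_1K$ and $\sigma\ge\lambda-2C_1K$. We may assume $\lambda>12C_1K$. Then $\sigma\ge\frac56\lambda>0$, so Lemma~\ref{lem:drift} applies to $a=\pm\nabla w/\sigma$. On the complexification of $\W$ it yields, for both signs,
\[
\|\psi\|_\W\le14\,\|\psi\pm i\sigma^{-1}T\psi\|_\W\le14\,\|\psi\pm i\sigma^{-1}S\psi\|_\W+14\,C_1K\sigma^{-1}\|\psi\|_\W .
\]
The operator $i\sigma^{-1}S$ is self-adjoint and has norm one, so $1$ or $-1$ is an approximate eigenvalue. Inserting approximate eigenvectors, we obtain $\sigma\le14C_1K$ and hence $\lambda\le16C_1K$.

This proves \eqref{eq:nec} and completes the proof of Theorem~\ref{thm:form}. \qed

\section{Proof of Theorem \ref{thm:wp}: Well-Posedness}\label{sec:wp}

We prove the implications for $V\in C_b^\infty$, with constants that depend only on those in the respective hypothesis. The general case follows by applying this to $V_\eps$. Indeed, by Theorem~\ref{thm:form}, condition (i) is equivalent to
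\begin{equation}\label{eq:uniform}
\sup_{\eps>0}\big(\|V_\eps\|_\M+\|GV_\eps\|_*\big)<\infty .
\end{equation}

\subsection{Preliminaries}
Let $P_\tau:=e^{\tau\Delta}$, and let $\beta$ be a Brownian motion with generator $\Delta$ starting at the origin. Fix $t\in\R$ and a ball $B$ with center $x_0$ and radius $r\le1$. Put $s:=t-r^2$ and $X_\tau:=x+\beta_{t-\tau}$ for $s\le\tau\le t$. We write $\E_x$ for the expectation with fixed $x$, and $\E_B$ for the expectation with $x$ uniformly distributed in $B$. Under $\E_B$ each $X_\tau$ has a density bounded by
\begin{equation}\label{eq:density}
Cr^{-n}\exp(-c|y-x_0|^2/r^2),\qquad y\in\R^n .
\end{equation}
For $V,h\in C_b^\infty$ we set
\[
A_V:=\int_s^tV(\tau,X_\tau)\,d\tau,\qquad Y_h:=h(s,X_s)-h(t,X_t)-A_h .
\]
The Feynman-Kac formula reads $U_V(t,s)f(x)=\E_x[e^{A_V}f(X_s)]$. In particular, (iv) means $\E_Be^{\pm\kappa_0A_V}\le M$. Finally, let
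\[
\{V\}:=\sup_{t,B}\frac1{|B|}\int_B|\E_xA_V|\,dx .
\]
From \eqref{eq:growth} and \eqref{eq:density} we get
\begin{equation}\label{eq:positive}
\{m\}\le C\|m\|_\M\qquad\text{for }m\ge0 .
\end{equation}

\begin{lemma}\label{lem:slices}
For $V\in C_b^\infty$ we have $\|GV\|_*\le C\{V\}$.
\end{lemma}

\begin{proof}
Let $\{V\}\le1$. For a function $f$ on $\R^n$, denote by $|f|_R$ the supremum of the mean values of $|f|$ over balls of radius $R$. Then $|P_\tau f|_R\le|f|_R$, and $|f|_R\le C|f|_{R'}$ for $R\ge R'/2$. Moreover, $\|\nabla^jP_\tau f\|_\infty\le C\tau^{-j/2}|f|_{\sqrt\tau}$ for $j\le2$. Put
\[
W_0(t,s):=\int_s^tP_{t-\tau}V(\tau)\,d\tau,\qquad W(t,s):=\int_s^te^{\tau-t}P_{t-\tau}V(\tau)\,d\tau .
\]
By assumption, $|W_0(t,s)|_{\sqrt{t-s}}\le1$ for $t-s\le1$. We have
\[
W(t,s)=e^{s-t}W_0(t,s)+\int_s^te^{\tau-t}W_0(t,\tau)\,d\tau .
\]
Hence $|W(t,s)|_R\le C$ whenever $t-s\le\min\{1,R^2\}$. Splitting into intervals of unit length and using the exponential factor, we obtain the same bound whenever $t-s\le R^2$.

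Now let $r\le1$, $t_1\in\R$, and $s_k:=t_1-4^kr^2$. For $t_1\le t\le t_1+r^2$ we have
\[
GV(t)=W(t,s_0)+\sum_{k\ge0}g_k(t),\qquad g_k(t):=e^{s_k-t}P_{t-s_k}W(s_k,s_{k+1}).
\]
The first term satisfies $|W(t,s_0)|_r\le C$. With $\rho:=2^kr$, the other terms satisfy
\[
|g_k|+\rho|\nabla g_k|+\rho^2|\partial_tg_k|\le C(1+\rho^2)e^{-\rho^2}.
\]
So the oscillation of $g_k$ over $[t_1,t_1+r^2]\times B$ is at most $C2^{-k}$ for each ball $B$ of radius $r$. For $r=1$ we also have $\sum_k|g_k|\le C$. This bounds both parts of $\|GV\|_*$.
\end{proof}

\begin{lemma}\label{lem:jn}
There are $\gamma,C_0>0$, depending only on $n$, such that $\E_Be^{|Y_h|}\le C_0$ for all $h\in C_b^\infty$ with $\|h\|_*\le\gamma$.
\end{lemma}

\begin{proof}
Let $\bar h(\tau):=\av_Bh(\tau)$ and $D_\tau:=|h(\tau,X_\tau)-\bar h(\tau)|$. Each $h(\tau)$ has $BMO(\R^n)$-norm at most $C\gamma$. For small $\gamma$, the John-Nirenberg inequality and \eqref{eq:density} therefore give $\E_Be^{3D_\tau}\le C$. Moreover, $|\bar h(t)-\bar h(s)|\le\gamma$ and $r^2|\bar h(\tau)|\le C\gamma r^2\log(2/r)\le C\gamma$. Thus
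\[
|Y_h|\le D_s+D_t+r^{-2}\int_s^tD_\tau\,d\tau+C\gamma ,
\]
and the claim follows from the inequalities of H\"older and Jensen.
\end{proof}

For $\kappa\in\R$ let $h_\kappa\in C_b^\infty$ be the solution of the Riccati equation
\begin{equation}\label{eq:riccati}
Hh_\kappa=\kappa V+m_\kappa,\qquad m_\kappa:=|\nabla h_\kappa|^2 ,
\end{equation}
provided by Lemma~\ref{lem:riccati}. Both $h_\kappa$ and $m_\kappa$ depend continuously on $\kappa$ in $L_\infty$ and vanish for $\kappa=0$. The function $u=e^{h_\kappa}$ solves $\partial_tu=\Delta u+(\kappa V-h_\kappa)u$. The Feynman-Kac formula for $u$ and Duhamel's formula for $h_\kappa$ show that $Z:=\kappa A_V+Y_{h_\kappa}$ satisfies
\begin{equation}\label{eq:Z}
\E_xe^Z=1,\qquad\E_xZ=-\E_xA_{m_\kappa}.
\end{equation}

We will twice use the following continuity argument. Let $\delta\ge0$ be a continuous function with $\delta(0)=0$, and let $L\ge1$. If
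\begin{equation}\label{eq:bootstrap}
\delta(\kappa)\le L\big(|\kappa|+\delta(\kappa)^2\big)\qquad\text{whenever }\delta(\kappa)\le1,
\end{equation}
then $\delta$ omits the value $1/(2L)$ on $|\kappa|\le1/(8L^2)$. Consequently, $\delta(\kappa)\le2L|\kappa|$ on this interval.

\subsection{The Implication (i) $\Rightarrow$ (iv)}
By homogeneity we may assume $\|V\|_\M+\|w\|_*\le1$. Let $\delta(\kappa):=|\kappa|+\|m_\kappa\|_\M$. Since $h_\kappa=G(\kappa V+m_\kappa)$, estimate \eqref{eq:nec} gives $\|m_\kappa\|_\M\le C\delta(\kappa)^2$. Thus \eqref{eq:bootstrap} holds, and $\|m_\kappa\|_\M\le C|\kappa|$ for $|\kappa|\le c$. By Lemma~\ref{lem:slices} and \eqref{eq:positive},
\[
\|h_\kappa\|_*\le|\kappa|\,\|w\|_*+C\|m_\kappa\|_\M\le\gamma ,
\]
after decreasing $c$. Now \eqref{eq:Z} and Lemma~\ref{lem:jn} yield
\[
\E_Be^{\kappa A_V/2}\le\big(\E_Be^Z\big)^{1/2}\big(\E_Be^{-Y_{h_\kappa}}\big)^{1/2}\le C_0^{1/2},\qquad|\kappa|\le c .
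\]

\subsection{The Implication (iv) $\Rightarrow$ (i)}
We may assume $\kappa_0=1$, so that $\E_Be^{|A_V|}\le2M$ and $\{V\}\le2M$. In this subsection constants may depend on $M$.

{\bfseries Step 1.} We first bound the oscillation of $h_\kappa$. Let $\kappa\ne0$ and $\delta=\delta(\kappa):=|\kappa|+\|h_\kappa\|_*/\gamma$. By convexity of the exponential function and Lemma~\ref{lem:jn},
\[
\E_Be^{|Z|/\delta}\le2M+C_0 .
\]
If $\delta\le1$, the power series shows $e^Z-1-Z\le\delta^2e^{|Z|/\delta}$. In view of \eqref{eq:Z} this gives
\[
\E_BA_{m_\kappa}=\E_B\big[e^Z-1-Z\big]\le(2M+C_0)\,\delta^2 .
\]
Hence $\{m_\kappa\}\le C\delta^2$, and Lemma~\ref{lem:slices} yields $\|h_\kappa\|_*\le C(|\kappa|+\delta^2)$. So \eqref{eq:bootstrap} holds. We obtain $\kappa_1>0$, depending only on $n$ and $M$, with $\|h_{\pm\kappa_1}\|_*\le\gamma$.

{\bfseries Step 2.} We add the equations \eqref{eq:riccati} for $\pm\kappa_1$, which eliminates $V$. The functions $h:=h_{\kappa_1}+h_{-\kappa_1}$ and $m:=m_{\kappa_1}+m_{-\kappa_1}$ satisfy $Hh=m$ and $|\nabla h|^2\le2m$. By \eqref{eq:suff},
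\[
\|m\|_\M\le2\sqrt2\,\|m\|_\M^{1/2}+C .
\]
As $m$ is bounded, $\|m\|_\M$ is finite, and we conclude $\|m\|_\M\le C$. Applying \eqref{eq:suff} to $h_{\kappa_1}$, we get
\[
\kappa_1\|V\|_\M\le\|Hh_{\kappa_1}\|_\M+\|m_{\kappa_1}\|_\M\le C .
\]
Finally, $\|w\|_*\le C$ by Lemma~\ref{lem:slices}. This proves \eqref{eq:uniform}.

\subsection{The Equivalence of (ii), (iii), and (iv)}
Assume (iv), and let $1<p<\infty$ and $|\kappa|\max\{p,p'\}\le\kappa_0$. Put $\Theta(x):=\E_xe^{\kappa_0|A_V|}$. The inequalities of H\"older and Jensen give
\begin{equation}\label{eq:pointwise}
|U_{\kappa V}(t,s)f(x)|^p\le\big(\E_xe^{p'|\kappa A_V|}\big)^{p-1}\,P_{r^2}|f|^p(x)\le\Theta(x)\,P_{r^2}|f|^p(x).
\end{equation}
The mean values of $\Theta$ over balls of radius $r$ are at most $2M$, so $\|P_{r^2}\Theta\|_\infty\le CM$. Integrating \eqref{eq:pointwise} and using the symmetry of $P_{r^2}$, we obtain (ii). Trivially, (ii) implies (iii).

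Assume (iii) with bound $M$, and let $\kappa=\pm\kappa_0$. Partition $\R^n$ into cubes $D_j$ of side length $r$. Then $\av_BU_{\kappa V}(t,s)\mathbf 1_{D_j}\le CM$ for all $j$. The Cauchy-Schwarz inequality and \eqref{eq:density} yield
\[
\E_Be^{\kappa A_V/2}\le\sum_j\big(\av_BU_{\kappa V}(t,s)\mathbf 1_{D_j}\big)^{1/2}\big(\E_B\mathbf 1_{D_j}(X_s)\big)^{1/2}\le CM^{1/2}.
\]
This is (iv).

\subsection{Convergence}
Let now $V$ be a distribution that satisfies (i)--(iv). Let $I_0$ be the null set of times $t$ at which $w_\eps(t)$ does not converge to $w(t)$ in $L_{1,\loc}(\R^n)$. By composition it suffices to consider $s,t\notin I_0$ with $t-s=r^2\le1$. It\^o's formula gives
\[
A_{V_\eps}=-Y_{w_\eps}+\int_0^{r^2}\nabla w_\eps(t-\tau,x+\beta_\tau)\cdot d\beta_\tau .
\]
We have $w_\eps\to w$ in $L_{1,\loc}$ and $\nabla w_\eps\to\nabla w$ in $L_{2,\loc}$. The corresponding local norms, as well as those of $w_\eps(s)$ and $w_\eps(t)$, are bounded uniformly under translations. By \eqref{eq:density} and It\^o's isometry, $A_{V_\eps}$ therefore converges in mean under $\E_B$.

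Let $|\kappa|\max\{p,p'\}<\kappa_0$. By (iv) the variables $e^{p\kappa A_{V_\eps}}$ are uniformly integrable, so $e^{\kappa A_{V_\eps}}$ converges in $p$-th mean. Hence $U_{\kappa V_\eps}(t,s)f$ converges in $L_{p,\loc}$ for every bounded $f$ with compact support. By \eqref{eq:pointwise} the tails are uniformly small, so the convergence takes place in $L_p(\R^n)$. Density and (ii) extend it to all $f\in L_p(\R^n)$.

The proof of Theorem~\ref{thm:wp} is complete. \qed

\section{Applications}\label{sec:appl}

We call $V$ \emph{admissible}, if it satisfies the conditions of Theorem~\ref{thm:wp}.

\subsection{Non-Negative Potentials}
For $V\ge0$ negative coupling constants are harmless, and the criterion reduces to a single condition. This is the time-dependent counterpart of Maz'ya's criterion.

\begin{corollary}\label{cor:positive}
Let $V\ge0$ be uniformly locally integrable and let $1<p<\infty$. Then \eqref{eq:wp} holds for some $\kappa>0$, if and only if $V$ is capacitary.
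\end{corollary}

\begin{proof}
For $\kappa<0$ the solution operators are contractions. So \eqref{eq:wp} for some $\kappa>0$ is equivalent to admissibility, and hence to \eqref{eq:uniform}. By Lemma~\ref{lem:slices} and \eqref{eq:positive} we have $\|GV_\eps\|_*\le C\|V_\eps\|_\M$. Thus \eqref{eq:uniform} is equivalent to $\|V\|_\M<\infty$, and Proposition~\ref{prop:cap} applies.
\end{proof}

\begin{remark}\label{rem:classes}
Two kinds of classical hypotheses are special cases.

(a) If $G^*m$ is bounded, which is a condition of Kato type, then $m$ is capacitary by the definition of the capacity.

(b) Suppose that $\int m(t,x)u(x)^2\,dx\le C\|u\|_{H^1}^2+\omega(t)\|u\|_2^2$ for all $t$ and $u$, with $\omega\in L_1(\R)$. This is how the mixed Lebesgue conditions of \cite{Ar,LSU} enter the energy estimate. Then $m$ is capacitary, because $\W$ embeds into $L_\infty(\R,L_2(\R^n))$.
\end{remark}

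\subsection{Oscillating Potentials}
The following condition is easy to verify and allows for singularities and oscillations in both variables.

\begin{corollary}
Let $V=\partial_t\sigma+\dv a+b$, where $\sigma\in L_\infty$ and $|\nabla\sigma|^2+|a|^2+|b|$ is capacitary. Then $V$ is admissible.
\end{corollary}

\begin{proof}
The distribution $H\sigma$ satisfies (i), and $V-H\sigma=\dv(a+\nabla\sigma)+b-\sigma$. The positive and negative parts of $b-\sigma$ are admissible by Corollary~\ref{cor:positive}. By linearity it remains to treat $V=\dv a$ with $\||a|^2\|_\M\le1$. In this case $\|V\|_\M\le2$.

Let $|\phi|\le|B|^{-1}\mathbf 1_B$. In the notation of Section~\ref{sec:wp},
\[
\int\phi(x)\,\E_xA_{V_\eps}\,dx=-\int_s^t\!\!\int a_\eps\cdot\nabla P_{t-\tau}\phi\,dy\,d\tau .
\]
We have $\int_s^t\|\nabla P_{t-\tau}\phi\|_2^2\,d\tau\le\|\phi\|_2^2\le Cr^{-n}$. Outside the doubled ball, $r|\nabla P_{t-\tau}\phi|$ is bounded by \eqref{eq:density}. Since $|a_\eps|^2$ has integral at most $Cr^n$ over each $Q_r(z)$ by \eqref{eq:growth}, the right-hand side is bounded. Hence $\{V_\eps\}\le C$, and Lemma~\ref{lem:slices} gives \eqref{eq:uniform}.
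\end{proof}

For example, let $n\ge3$ and $\omega\in L_\infty(\R)$. By Hardy's inequality and Remark~\ref{rem:classes}~(b), the potential $V=\omega'(t)\cos(\log|x|)$ is admissible. In general it is not even a measure.

\section*{Appendix}
\renewcommand{\thesection}{A}\setcounter{theorem}{0}

\subsection*{Proof of Proposition \ref{prop:cap}}
By monotone convergence we may assume that $m$ is bounded and has compact support. The operator $G\Lambda$ maps $L_2$ isometrically onto $\W$, and $H+H^*=2\Lambda^2$ implies $G\Lambda^2G^*=\frac12(G+G^*)$. Hence
\[
\|m\|_\M=\|\sqrt m\,G\Lambda\|^2=\tfrac12\big\|\sqrt m\,(G+G^*)\sqrt m\big\| .
\]
Since $G$ and $G^*$ have non-negative kernels, the first two inequalities follow.

For the other two we use the following maximum principle. Let $f\ge0$ be bounded with compact support, and let $\alpha>0$. If $Gf\le\alpha$ on $\{f>0\}$, then $Gf\le\alpha$ everywhere. This follows by testing the equation for the continuous function $Gf$ with $(Gf-\alpha)_+$. The same holds for $G^*$.

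Let $N:=N(m)>0$ and let $K$ be compact. Then $\int_Km\,G^*(m\mathbf 1_K)\,dz\le N\int_Km\,dz$. So the compact set $K':=\{z\in K:G^*(m\mathbf 1_K)(z)\le2N\}$ carries at least half of $\int_Km\,dz$. By the maximum principle, $G^*(m\mathbf 1_{K'})\le2N$ everywhere. Thus $\int_Km\,dz\le4N\cp(K)$.

Conversely, let $f\ge0$ be bounded, $u:=G(mf)$, and $E_k:=\{u>2^k\}$ for $k\in\mathbb Z$. By the maximum principle, $G(mf\mathbf 1_{\{u\le2^{k-1}\}})\le2^{k-1}$. Hence $G(mf\mathbf 1_{E_{k-1}})\ge2^{k-1}$ on $E_k$. Integrating this against the measures in the definition of the capacity, we obtain
\[
\cp(K)\le2^{1-k}\int_{E_{k-1}}mf\,dz\qquad\text{for all compact }K\subseteq E_k .
\]
Consequently,
\[
\int u^2m\,dz\le\sum_k4^{k+1}\int_{E_k}m\,dz\le8[m]\sum_k2^k\int_{E_{k-1}}mf\,dz\le32[m]\int ufm\,dz .
\]
The Cauchy-Schwarz inequality gives $N(m)\le32[m]$. \qed

\subsection*{A Duality Lemma}
We use the parabolic $H^1$-$BMO$ inequality \cite{CT}, see also \cite{FS}, in the following form. If $q\in\cS$ has integral zero, then
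\[
\Big|\int wq\,dz\Big|\le C\|w\|_{BMO}\Big\|\sup_{r>0}|\varphi_r*q|\Big\|_1 ,
\]
where $\|w\|_{BMO}$ is the supremum of the mean oscillations of $w$ over all $Q_r(z)$.

\begin{lemma}\label{lem:duality}
For $q\in\cS$ and $q^*:=\sup_{r\le1}|\varphi_r*q|$ we have $|\int wq\,dz|\le C\|w\|_{\bmo}\|q^*\|_1$.
\end{lemma}

\begin{proof}
Note that $|q|\le q^*$ and $\|w\|_{BMO}+\|\varphi*w\|_\infty\le C\|w\|_{\bmo}$. This takes care of $\int w\,(\varphi*q)\,dz$. The remainder $q_0:=q-\varphi*q$ has integral zero. The integrable function $k(z):=C(1+|z|)^{-n-3}$ dominates $\varphi_r*\varphi$ for $r\le1$ and $|\varphi_r-\varphi_r*\varphi|$ for $r\ge1$. Hence $\sup_{r>0}|\varphi_r*q_0|\le q^*+k*|q|$, and the inequality above applies.
\end{proof}

\subsection*{The Riccati Equation}

\begin{lemma}\label{lem:riccati}
For $V\in C_b^\infty$ and $\kappa\in\R$, equation \eqref{eq:riccati} has a unique solution $h_\kappa\in C_b^\infty$. The maps $\kappa\mapsto h_\kappa$ and $\kappa\mapsto\nabla h_\kappa$ are continuous with values in $L_\infty$.
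\end{lemma}

\begin{proof}
Consider the initial value problem with $h(t_0)=0$. The maximum principle, applied to $h$ and to its spatial derivatives, gives $\|h\|_\infty\le|\kappa|\|V\|_\infty$ and $\|\partial_jh\|_\infty\le|\kappa|\|\partial_jV\|_\infty$. So the solution exists for all $t\ge t_0$. Interior parabolic estimates bound all its derivatives for $t\ge t_0+1$, uniformly in $t_0$ and locally uniformly in $\kappa$. Letting $t_0\to-\infty$ along a subsequence, we obtain $h_\kappa$.

The difference $g$ of two solutions with parameters $\kappa$ and $\kappa'$ satisfies
\[
Hg-\nabla(h_\kappa+h_{\kappa'})\cdot\nabla g=(\kappa-\kappa')V .
\]
Hence $\|g\|_\infty\le|\kappa-\kappa'|\|V\|_\infty$, which proves uniqueness and the continuity of $h_\kappa$. Interpolation with the bound on the second derivatives gives the continuity of $\nabla h_\kappa$.
\end{proof}

\begin{thebibliography}{99}

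\bibitem{ARSW} N.~Arcozzi, R.~Rochberg, E.~Sawyer, and B.~D.~Wick. Bilinear forms on the Dirichlet space. \emph{Anal. PDE}, 3:21--47, 2010.

\bibitem{Ar} D.~G.~Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 22:607--694, 1968.

\bibitem{AE} P.~Auscher and M.~Egert. A universal variational framework for parabolic equations and systems. \emph{Calc. Var. Partial Differential Equations}, 62, 2023.

\bibitem{BG} P.~Baras and J.~A.~Goldstein. The heat equation with a singular potential. \emph{Trans. Amer. Math. Soc.}, 284:121--139, 1984.

\bibitem{CM} X.~Cabr\'e and Y.~Martel. Existence versus explosion instantan\'ee pour des \'equations de la chaleur lin\'eaires avec potentiel singulier. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 329:973--978, 1999.

\bibitem{CT} A.~P.~Calder\'on and A.~Torchinsky. Parabolic maximal functions associated with a distribution, I and II. \emph{Adv. Math.}, 16:1--64, 1975, and 24:101--171, 1977.

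\bibitem{CL} G.~Carron and M.~Lansade. Boundedness of Schr\"odinger operator in energy space. arXiv:2212.06664, 2022.

\bibitem{CLMS} R.~Coifman, P.-L.~Lions, Y.~Meyer, and S.~Semmes. Compensated compactness and Hardy spaces. \emph{J. Math. Pures Appl. (9)}, 72:247--286, 1993.

\bibitem{FS} G.~B.~Folland and E.~M.~Stein. \emph{Hardy Spaces on Homogeneous Groups}. Princeton University Press, 1982.

\bibitem{GvC} A.~Gulisashvili and J.~A.~van Casteren. \emph{Non-Autonomous Kato Classes and Feynman-Kac Propagators}. World Scientific, 2006.

\bibitem{Ha} K.~Hansson. Imbedding theorems of Sobolev type in potential theory. \emph{Math. Scand.}, 45:77--102, 1979.

\bibitem{HMV} K.~Hansson, V.~G.~Maz'ya, and I.~E.~Verbitsky. Criteria of solvability for multidimensional Riccati equations. \emph{Ark. Mat.}, 37:87--120, 1999.

\bibitem{JMV} B.~J.~Jaye, V.~G.~Maz'ya, and I.~E.~Verbitsky. Existence and regularity of positive solutions of elliptic equations of Schr\"odinger type. \emph{J. Anal. Math.}, 118:577--621, 2012.

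\bibitem{Ka} T.~Kato. Schr\"odinger operators with singular potentials. \emph{Israel J. Math.}, 13:135--148, 1972.

\bibitem{Kaz} N.~Kazamaki. \emph{Continuous Exponential Martingales and BMO}. Lecture Notes in Mathematics 1579. Springer, 1994.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, and N.~N.~Ural'tseva. \emph{Linear and Quasi-Linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{LR} P.~G.~Lemari\'e-Rieusset. Sobolev multipliers, maximal functions and parabolic equations with a quadratic nonlinearity. \emph{J. Funct. Anal.}, 274:659--694, 2018.

\bibitem{Ma} V.~G.~Maz'ya. \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}. Second edition. Springer, 2011.

\bibitem{MV1} V.~G.~Maz'ya and I.~E.~Verbitsky. The Schr\"odinger operator on the energy space: boundedness and compactness criteria. \emph{Acta Math.}, 188:263--302, 2002.

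\bibitem{MV2} V.~G.~Maz'ya and I.~E.~Verbitsky. Form boundedness of the general second-order differential operator. \emph{Comm. Pure Appl. Math.}, 59:1286--1329, 2006.

\bibitem{Pi} M.~Pierre. Parabolic capacity and Sobolev spaces. \emph{SIAM J. Math. Anal.}, 14:522--533, 1983.

\bibitem{Zh} Q.~S.~Zhang. On a parabolic equation with a singular lower order term. \emph{Trans. Amer. Math. Soc.}, 348:2811--2844, 1996.

\end{thebibliography}
\end{document}
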